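# A short proof of scattering for the defocusing NLS with a repulsive Coulomb potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miao, Zhang and Zheng proved that finite-energy solutions of the defocusing intercritical nonlinear Schrödinger equation on $\mathbb R^3$ with a repulsive Coulomb potential scatter in $H^1$. Their proof combines Mizutani's linear Strichartz estimates with an interaction Morawetz inequality and an equivalence of $L^r$ Sobolev norms. We prove the same theorem without either of the last two tools. Decay follows from the one-particle Morawetz identity, which shows that a certain bounded map of $\mathbb R^4$ is monotone. Scattering in $H^1$ then follows from one $L^2$ estimate, applied to $u(t)$ and to $u(t+h)-u(t)$.

## 1. Introduction

Let $K\le 0$, $V(x)=|K|/|x|$ and $\mathcal L=-\Delta-K/|x|=-\Delta+V$. Consider
$$
i\partial_tu=\mathcal Lu+F(u),\qquad F(u)=|u|^{p-1}u,\qquad u(0)=u_0\in H^1(\mathbb R^3). \tag{1}
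$$

**Theorem** ([MZZ, Theorem 1.3 of the arXiv version]). *Let $K\le0$ and $7/3<p<5$. For every $u_0\in H^1(\mathbb R^3)$, equation (1) has a unique solution $u\in C(\mathbb R;H^1)$, and there are $u_\pm\in H^1$ such that*
$$
\lim_{t\to\pm\infty}\|u(t)-e^{-it\mathcal L}u_\pm\|_{H^1}=0 .
$$

This is the result for which [MZZ] develops its two main tools. That paper also treats global existence in other regimes and focusing blow-up. We neither use nor reprove those results.

### Previous proofs

For $K=0$ the theorem is due to Ginibre and Velo [GV], who built on the Morawetz estimate of Lin and Strauss [LS]. The interaction Morawetz inequality of [CKSTT] led to shorter proofs, such as Visciglia's [V]. These proofs use the fact that $\nabla$ commutes with the linear flow, which fails when $K\ne0$.

For $K<0$ the theorem is due to Miao, Zhang and Zheng [MZZ]. Dinh [D] extended it to repulsive inverse-power potentials in dimensions $d\ge3$ by the same method. I know of no simpler proof. Both papers take Mizutani's linear estimates [M] as given, and [MZZ] then proceeds in three stages.

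1. It proves a one-particle Morawetz estimate and then a two-particle one, obtaining $u\in L^4_{t,x}$.
2. It proves $\|(1+\mathcal L)^{1/2}f\|_r\simeq\|f\|_{W^{1,r}}$ for $1<r<3$, using Gaussian heat kernel bounds, bounds for imaginary powers and Stein interpolation.
3. It subdivides the time axis and bootstraps Strichartz norms of $\langle\nabla\rangle u$ subject to $r<3$, treating $p\le4$ and $p>4$ separately.

### What is new

We keep the linear input [M] and replace these three stages by two elementary arguments.

* **Decay from a bounded monotone map (Section 3).** We let the centre $y$ of the one-particle Morawetz weight vary. This gives a bounded monotone map of $(t,y)\in\mathbb R^4$, which is quantitatively strictly monotone wherever $u$ carries mass. By the Bolzano–Weierstrass theorem, a fixed amount of mass can be found near only finitely many well-separated points.
* **Regularity from time translations (Section 4).** Time translations commute with the equation, and they also measure the $H^1$ norm. So the estimate that gives scattering in $L^2$ also gives scattering in $H^1$. No Strichartz norm of a derivative of $u$ is ever estimated.

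To my knowledge, this decay argument and this passage from $L^2$ to $H^1$ scattering are new. They draw on several known ideas. The plan of first proving $L^r$ decay goes back to [LS, GV]. The reduction of decay to excluding a sequence of bumps, through an inequality of Lions [L], follows [V]. The positivity behind Section 3 is that of the mass–momentum tensor, which is exploited differently in [CKSTT] and by Serre [S]. Trading space derivatives for time derivatives is a device from the local theory of Kato [K] and Pecher [P].

## 2. Standard facts

We write $\|\cdot\|_r$ for the norm of $L^r(\mathbb R^3)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Positive constants $C,c$ may depend on $K$, $p$ and $\|u_0\|_{H^1}$.

By Hardy's inequality $\||x|^{-1}f\|_2\le2\|\nabla f\|_2$, the operator $\mathcal L\ge0$ is self-adjoint on $H^2$, its form domain is $H^1$, and
$$
\|(1+\mathcal L)^{1/2}f\|_2^2=\|f\|_2^2+\|\nabla f\|_2^2+\int V|f|^2\simeq\|f\|_{H^1}^2. \tag{2}
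$$
Thus $e^{-it\mathcal L}$ is uniformly bounded on $H^1$ and on $H^{-1}$. Solutions are understood in the sense of Duhamel's formula in $H^{-1}$.

**Strichartz estimates** ([M, Theorem 1.2] for $K<0$; [KT] for $K=0$). *Call $(q,r)$ admissible if $2/q+3/r=3/2$ and $2\le r\le6$. For admissible $(q,r)$ and $(\tilde q,\tilde r)$,*
$$
\|e^{-it\mathcal L}f\|_{L^q(\mathbb R;L^r)}\le S\|f\|_2,\qquad
\Big\|\int_0^te^{-i(t-s)\mathcal L}N(s)\,ds\Big\|_{L^q(\mathbb R;L^r)}\le S\|N\|_{L^{\tilde q'}(\mathbb R;L^{\tilde r'})}. \tag{3}
$$

We only use $r,\tilde r\in\{2,p+1,6\}$, so one constant $S$ suffices. By duality, for every bounded interval $I$,
$$
\Big\|\int_Ie^{is\mathcal L}N(s)\,ds\Big\|_2\le S\|N\|_{L^{q'}(I;L^{r'})}. \tag{4}
$$

Put
$$
\rho=|u|^2,\qquad j=2\operatorname{Im}(\bar u\nabla u),\qquad c_p=\frac{2(p-1)}{p+1}.
$$

**Lemma 1.** *Let $1<p<5$. Equation (1) has a unique solution $u\in C(\mathbb R;H^1)$, and $\sup_t\|u(t)\|_{H^1}\le C$. If $\phi$ and $a$ are smooth and real, and $\phi$ and $\nabla a$ are bounded together with all their derivatives, then*
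$$
\frac d{dt}\int\phi\rho=\int\nabla\phi\cdot j, \tag{5}
$$
$$
\frac d{dt}\int\nabla a\cdot j=\int\Big(4\nabla\bar u\cdot(\nabla^2a)\nabla u-\rho\,\Delta^2a+c_p|u|^{p+1}\Delta a-2\rho\,\nabla V\cdot\nabla a\Big). \tag{6}
$$

This is the usual subcritical Cauchy theory together with the local laws for mass and momentum; see [C]. Since $V$ is singular and $u$ is only in $H^1$, we include a proof in the Appendix.

## 3. Decay

**Proposition 2.** *Let $1<p<5$ and $2<r<6$. Then $\|u(t)\|_r\to0$ as $|t|\to\infty$.*

*Proof.* Take $a=\langle x\rangle$ and $b=\langle x\rangle^{-7}$. Direct computation gives
$$
|\nabla a|\le1,\qquad \nabla^2a=\frac{\mathrm{Id}}{\langle x\rangle}-\frac{x\otimes x}{\langle x\rangle^3}\ge b\,\mathrm{Id},\qquad-\Delta^2a=15b. \tag{7}
$$
For $(t,y)\in\mathbb R\times\mathbb R^3$ define
$$
m=\int b(x-y)\rho\,dx,\qquad P=\int\nabla a(x-y)\cdot j\,dx,\qquad R=-\int\nabla a(x-y)\rho\,dx .
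$$
By Lemma 1, these are bounded $C^1$ functions of $(t,y)$. By (5), the local mass $m$ has bounded gradient, so it is Lipschitz on $\mathbb R^4$.

Set $\Gamma=(P,R):\mathbb R^4\to\mathbb R^4$. Formally, $\Gamma$ is the spacetime gradient of $\int a(x-y)\rho\,dx$. The idea is that this function is convex on spacetime, up to an error caused by the Coulomb force.

**Step 1: the force $\kappa(t)=\int|\nabla V|\rho\,dx=|K|\int|x|^{-2}\rho\,dx$ is integrable in time.**

By (6) and (7),
$$
\partial_tP(t,0)\ge\int b\,(|\nabla u|^2+\rho)\,dx+2|K|\int\frac{\rho}{|x|\langle x\rangle}\,dx .
$$
The second term controls the part of $\kappa$ where $|x|\ge1$. The first controls the part where $|x|\le1$, by Hardy's inequality applied to $b^{1/2}u$, since $|\nabla b^{1/2}|\le Cb^{1/2}$. Thus $\kappa(t)\le C\partial_tP(t,0)$. As $P$ is bounded, $\kappa\in L^1(\mathbb R)$. Hardy's inequality also shows that $\kappa$ is continuous.

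**Step 2: monotonicity.**

From now on $a$, $b$ and their derivatives are evaluated at $x-y$. By (5) and differentiation in $y$,
$$
\partial_tR=\nabla_yP=-\int(\nabla^2a)\,j\,dx,\qquad\nabla_yR=\int(\nabla^2a)\,\rho\,dx .
$$
Let $e=(\tau,\eta)\in\mathbb R\times\mathbb R^3$ be a unit vector, let $\partial_e=\tau\partial_t+\eta\cdot\nabla_y$, and put $\zeta=2\tau\nabla u-i\eta u$. For any real symmetric matrix $A$,
$$
\bar\zeta\cdot A\zeta=4\tau^2\,\nabla\bar u\cdot A\nabla u-2\tau\,\eta\cdot Aj+\rho\,\eta\cdot A\eta .
$$
Using (6) for $\partial_tP$, and then (7), we get
$$
\begin{aligned}
e\cdot\partial_e\Gamma
&=\int\bar\zeta\cdot(\nabla^2a)\zeta\,dx+\tau^2\int\big(15b\rho+c_p|u|^{p+1}\Delta a-2\rho\,\nabla V\cdot\nabla a\big)\,dx\\
&\ge\int b|\zeta|^2dx+\tau^2m-2\tau^2\kappa(t).
\end{aligned} \tag{8}
$$
Since $|\eta|^2\rho\le2|\zeta|^2+8\tau^2|\nabla u|^2$ and $u$ is bounded in $H^1$,
$$
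m=|\eta|^2m+\tau^2m\le 2\int b|\zeta|^2dx+C\tau^2 .
$$
Multiplying by the bounded function $m$ gives
$$
m^2\le C\Big(\int b|\zeta|^2dx+\tau^2m\Big).
$$
By Step 1, the $C^1$ map
$$
G(t,y)=\Gamma(t,y)+\Big(2\int_0^t\kappa(s)\,ds,\ 0\Big)
$$
is bounded. By (8), it satisfies
$$
e\cdot\partial_eG\ge c\,m^2\quad\text{on }\mathbb R^4,\ \text{for every unit vector }e. \tag{9}
$$

**Step 3: $\sup_ym(t,y)\to0$ as $|t|\to\infty$.**

Otherwise there are $\delta>0$ and infinitely many points $z_n\in\mathbb R^4$, at mutual distance at least $1$, with $m(z_n)\ge2\delta$. Since $m$ is Lipschitz, there is $\ell\in(0,1]$ such that $m\ge\delta$ on every ball $B(z_n,\ell)$.

For $n\ne k$, integrate (9) along the segment from $z_k$ to $z_n$, with $e$ its direction:
$$
|G(z_n)-G(z_k)|\ge e\cdot\big(G(z_n)-G(z_k)\big)\ge c\,\delta^2\ell .
$$
So the bounded sequence $G(z_n)$ in $\mathbb R^4$ has no convergent subsequence, a contradiction.

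**Step 4: conclusion.**

Tile $\mathbb R^3$ by unit cubes $Q$. Hölder's inequality and the Sobolev inequality on each cube give
$$
\int|u(t)|^{10/3}\le\sum_Q\|u(t)\|_{L^2(Q)}^{4/3}\|u(t)\|_{L^6(Q)}^2\le C\Big(\sup_ym(t,y)\Big)^{2/3}\|u(t)\|_{H^1}^2\longrightarrow0 .
$$
Interpolation with the uniform $L^2$ and $L^6$ bounds gives every $r\in(2,6)$. ∎

## 4. Proof of the Theorem

Since $\bar u(-t)$ also solves the equation, it suffices to consider $t\to+\infty$. Set
$$
\varepsilon(T)=2p\,\sup_{t\ge T}\big\||u(t)|^{p-1}\big\|_{3/2}=2p\,\sup_{t\ge T}\|u(t)\|_{3(p-1)/2}^{p-1}.
$$
The hypothesis $7/3<p<5$ says exactly that $2<3(p-1)/2<6$. Hence $\varepsilon(T)\to0$ by Proposition 2. From now on $T$ is so large that $S\varepsilon(T)\le1/2$.

**Lemma 3.** *Let $w(t)=u(t)$, or let $w(t)=u(t+h)-u(t)$ with $h>0$. Then $w_+=\lim_{t\to\infty}e^{it\mathcal L}w(t)$ exists in $L^2$, and*
$$
\|w_+-e^{iT\mathcal L}w(T)\|_2\le2S^2\varepsilon(T)\|w(T)\|_2 .
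$$

*Proof.* We have $i\partial_tw=\mathcal Lw+N$, where $N=F(u)$ or $N=F(u(\cdot+h))-F(u)$. The bound
$$
|F(z)-F(z')|\le p\big(|z|^{p-1}+|z'|^{p-1}\big)|z-z'| \tag{10}
$$
and Hölder's inequality give $\|N(t)\|_{6/5}\le\varepsilon(T)\|w(t)\|_6$ for $t\ge T$.

For finite $T'>T$, the norm $X=\|w\|_{L^2([T,T'];L^6)}$ is finite by Sobolev embedding. By (3),
$$
X\le S\|w(T)\|_2+S\varepsilon(T)X,\qquad\text{so}\qquad X\le2S\|w(T)\|_2 .
$$
Letting $T'\to\infty$, we obtain
$$
\|N\|_{L^2([T,\infty);L^{6/5})}\le2S\varepsilon(T)\|w(T)\|_2 .
$$
Since $\partial_t(e^{it\mathcal L}w)=-ie^{it\mathcal L}N$, both claims follow from (4). ∎

Let $v(t)=e^{it\mathcal L}u(t)$, which is bounded in $H^1$ by (2). Lemma 3 with $w=u$ shows that $v(t)$ converges in $L^2$ to some $u_+$. It remains to prove convergence in $H^1$.

Put $D_h=e^{-ih\mathcal L}-1$. Uniformly for $\lambda\ge0$,
$$
1+\int_0^1|e^{-ih\lambda}-1|^2\frac{dh}{h^2}=1+\lambda\int_0^\lambda|e^{-is}-1|^2\frac{ds}{s^2}\simeq1+\lambda .
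$$
By the spectral theorem and (2), every $f\in L^2$ therefore satisfies
$$
\|f\|_{H^1}^2\simeq\|f\|_2^2+\int_0^1\|D_hf\|_2^2\,\frac{dh}{h^2}, \tag{11}
$$
where both sides are infinite if $f\notin H^1$.

Next, (4) with $r=p+1$ gives
$$
\|v(T+h)-v(T)\|_2\le Sh^\theta\sup_{t\ge T}\|u(t)\|_{p+1}^p,\qquad\theta=\frac1{q'}=\frac{p+7}{4(p+1)}. \tag{12}
$$
Here $\theta>1/2$ because $p<5$, and the supremum tends to $0$ as $T\to\infty$ by Proposition 2.

Now apply Lemma 3 to $w(t)=u(t+h)-u(t)$. We have
$$
e^{it\mathcal L}w(t)=D_hv(t)+e^{-ih\mathcal L}\big(v(t+h)-v(t)\big),
$$
so $w_+=D_hu_+$. The lemma and (12) yield
$$
\begin{aligned}
\|D_h(u_+-v(T))\|_2&\le2S^2\varepsilon(T)\|D_hv(T)\|_2+\big(1+2S^2\varepsilon(T)\big)\|v(T+h)-v(T)\|_2\\
&\le\omega(T)\big(\|D_hv(T)\|_2+h^\theta\big),
\end{aligned}
$$
where $\omega(T)$ does not depend on $h$ and tends to $0$ as $T\to\infty$.

Square this, integrate against $h^{-2}dh$ over $(0,1)$, and use (11) on both sides:
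$$
\|u_+-v(T)\|_{H^1}^2\le C\|u_+-v(T)\|_2^2+C\omega(T)^2\Big(\|v(T)\|_{H^1}^2+\frac1{2\theta-1}\Big)\longrightarrow0 .
$$
Thus $u_+\in H^1$, and by (2),
$$
\|u(T)-e^{-iT\mathcal L}u_+\|_{H^1}\le C\|v(T)-u_+\|_{H^1}\longrightarrow0 .\qquad∎
$$

## Appendix. Proof of Lemma 1

We use the standard truncation argument. Let $F_n(z)=\min(|z|,n)^{p-1}z$ and $F_\infty=F$. Each $F_n$ satisfies (10), and $|F_k(z)-F_n(z)|\le n^{p-5}|z|^5$ for $n\le k\le\infty$.

**Stability and uniqueness.** Let $u,\tilde u$ be continuous in $L^2$, have $H^1$ norms at most $B$, and solve the equation with nonlinearities $F_n,F_k$ respectively, where $n\le k\le\infty$. Put $w=u-\tilde u$. For $\mu>0$ we have $|z|^{p-1}\le\mu^{p-1}+\mu^{p-5}|z|^4$, so
$$
|F_n(u)-F_k(\tilde u)|\le2p\mu^{p-1}|w|+p\mu^{p-5}\big(|u|^4+|\tilde u|^4\big)|w|+n^{p-5}|\tilde u|^5 .
$$
Apply (3) on $[0,\sigma]$ with $\sigma\le1$, placing the first term in $L^1_tL^2_x$ and the other two in $L^2_tL^{6/5}_x$. For $X=\|w\|_{L^\infty_tL^2_x}+\|w\|_{L^2_tL^6_x}$ this gives
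$$
X\le C_B\big(\|w(0)\|_2+n^{p-5}+(\sigma\mu^{p-1}+\mu^{p-5})X\big).
$$
Choose $\mu$ large and then $\sigma$ small to absorb the last term. Iterating in both time directions gives
$$
\sup_{|t|\le T}\|w(t)\|_2\le C_{B,T}\big(\|w(0)\|_2+n^{p-5}\big). \tag{13}
$$
The case $n=k=\infty$, in which the term $n^{p-5}$ is absent, is uniqueness.

**Existence.** Choose $u_{0,n}\in H^2$ converging to $u_0$ in $H^1$. For finite $n$, the map $F_n$ is globally Lipschitz on $L^2$. Elementary semigroup theory [CH, §4.3] therefore gives a solution
$$
u_n\in C(\mathbb R;H^2)\cap C^1(\mathbb R;L^2)
$$
of the truncated equation with data $u_{0,n}$. Pairing that equation with $u_n$ and with $\partial_tu_n$ shows that $\|u_n\|_2$ and $E_n(u_n)$ are conserved, where
$$
E_n(f)=\tfrac12\|\mathcal L^{1/2}f\|_2^2+\int_{\mathbb R^3}\int_0^{|f(x)|}F_n(s)\,ds\,dx .
$$
Write $E=E_\infty$, and note that $0\le E(f)-E_n(f)\le n^{p-5}\|f\|_6^6$.

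Thus $u_n(t)$ is bounded in $H^1$, uniformly in $n$ and $t$. By (13) and interpolation, $u_n$ converges in $L^2\cap L^{p+1}$, locally uniformly in time. Passing to the limit in Duhamel's formula, we see that the limit $u$ solves (1). It is bounded in $H^1$ and conserves mass.

Weak lower semicontinuity gives $E(u(t))\le E(u_0)$. Restarting the construction at time $t$ and using uniqueness gives the reverse inequality. So $E$ is conserved. Consequently $\|(1+\mathcal L)^{1/2}u(t)\|_2$ is continuous in $t$ and is the limit of $\|(1+\mathcal L)^{1/2}u_n(t)\|_2$. Weak convergence together with convergence of norms implies strong convergence. Hence $u\in C(\mathbb R;H^1)$, and $u_n(t)\to u(t)$ in $H^1$ for each $t$.

**The identities.** First consider $\psi=u_n$, with its own $\rho$ and $j$. It solves $i\partial_t\psi=-\Delta\psi+g\psi$ with the real potential $g=V+\min(|\psi|,n)^{p-1}$. Thus $\partial_t\rho=-\operatorname{div}j$, which gives (5).

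For the antisymmetric operator $\mathcal A=2\nabla a\cdot\nabla+\Delta a$ we have
$$
\int\nabla a\cdot j=\operatorname{Im}\int\bar\psi\,\mathcal A\psi,\qquad\operatorname{Re}(\bar\psi\,\mathcal A\psi)=\operatorname{div}(\rho\nabla a).
$$
Since $\psi\in C(\mathbb R;H^2)\cap C^1(\mathbb R;L^2)$, we may differentiate and integrate by parts:
$$
\begin{aligned}
\frac d{dt}\int\nabla a\cdot j&=2\operatorname{Re}\int(-\Delta\bar\psi+g\bar\psi)\,\mathcal A\psi\\
&=\int\big(4\nabla\bar\psi\cdot(\nabla^2a)\nabla\psi-\rho\,\Delta^2a-2\rho\,\nabla g\cdot\nabla a\big).
\end{aligned}
$$
Moreover $2\rho\nabla g=2\rho\nabla V+c_p\nabla\min(|\psi|,n)^{p+1}$. So $u_n$ satisfies (6) with $\min(|u_n|,n)^{p+1}$ in place of $|u|^{p+1}$.

Integrate both identities in time and let $n\to\infty$. Every term converges by dominated convergence, because $u_n(t)\to u(t)$ boundedly in $H^1$; for the term containing $\nabla V$ we use Hardy's inequality. The limiting integrands are continuous in $t$, so (5) and (6) hold for $u$. ∎

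## References

[C] T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, AMS, 2003.

[CH] T. Cazenave and A. Haraux, *An Introduction to Semilinear Evolution Equations*, Oxford University Press, 1998.

[CKSTT] J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Global existence and scattering for rough solutions of a nonlinear Schrödinger equation on $\mathbb R^3$, *Comm. Pure Appl. Math.* 57 (2004).

[D] V. D. Dinh, On nonlinear Schrödinger equations with repulsive inverse-power potentials, *Acta Appl. Math.* 171 (2021); arXiv:1812.08405.

[GV] J. Ginibre and G. Velo, Scattering theory in the energy space for a class of nonlinear Schrödinger equations, *J. Math. Pures Appl.* 64 (1985).

[K] T. Kato, On nonlinear Schrödinger equations, *Ann. Inst. H. Poincaré Phys. Théor.* 46 (1987).

[KT] M. Keel and T. Tao, Endpoint Strichartz estimates, *Amer. J. Math.* 120 (1998).

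[L] P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 1 (1984).

[LS] J.-E. Lin and W. A. Strauss, Decay and scattering of solutions of a nonlinear Schrödinger equation, *J. Funct. Anal.* 30 (1978).

[M] H. Mizutani, Strichartz estimates for Schrödinger equations with slowly decaying potentials, *J. Funct. Anal.* 279 (2020); arXiv:1808.06987.

[MZZ] C. Miao, J. Zhang and J. Zheng, A nonlinear Schrödinger equation with Coulomb potential, *Acta Math. Sci.* 42 (2022); arXiv:1809.06685.

[P] H. Pecher, Solutions of semilinear Schrödinger equations in $H^s$, *Ann. Inst. H. Poincaré Phys. Théor.* 67 (1997).

[S] D. Serre, Divergence-free positive symmetric tensors and fluid dynamics, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 35 (2018).

[V] N. Visciglia, On the decay of solutions to a class of defocusing NLS, *Math. Res. Lett.* 16 (2009); arXiv:0811.1849.
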